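\documentclass[11pt]{amsart}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{An elementary proof of the $C^0$-density of distributional chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi showed that every continuous self-map of a compact topological manifold, with or without boundary, is a uniform limit of maps with distributional chaos of type 1 (DC1). We give a short direct proof. It uses neither shadowing nor entropy, and the only theorem it quotes is the Tietze extension theorem.
\end{abstract}

\maketitle

\section{Introduction}

For a compact metric space $(X,d)$, let $C(X)$ be the set of continuous maps $X\to X$ with the uniform distance
\[
d_{C^0}(f,g)=\max_{x\in X}d(f(x),g(x)).
\]
Manifolds are understood to be non-empty and of positive dimension, and each carries a metric $d$ inducing its topology. We give a new proof of the following result of Kawaguchi \cite[Theorem 1.1]{Ka1}.

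\begin{thm}\label{main}
If $M$ is a compact topological manifold, with or without boundary, then the maps with distributional chaos of type 1 form a dense subset of $C(M)$.
\end{thm}

Distributional chaos goes back to Schweizer and Sm\'ital \cite{SS}. Write
\[
\overline{D}(A)=\limsup_{N\to\infty}\frac{1}{N}\,|A\cap\{0,1,\dots,N-1\}|
\]
for the upper density of a set $A$ of non-negative integers. Points $x,y\in X$ form a {\em DC1-pair} for $g\in C(X)$ when
\begin{align}
\overline{D}(\{i\ge0:d(g^i(x),g^i(y))<\delta\})&=1\quad\text{for all $\delta>0$,}\label{near}\\
\overline{D}(\{i\ge0:d(g^i(x),g^i(y))>\delta_0\})&=1\quad\text{for some $\delta_0>0$.}\label{far}
\end{align}
The map $g$ has {\em distributional chaos of type 1} (DC1) when $X$ has an uncountable subset in which any two distinct points form a DC1-pair.

In \cite{Ka1}, Theorem \ref{main} is derived from a general criterion: limit shadowing and positive topological entropy imply DC1. The proof of the criterion uses a cyclic decomposition of the chain recurrent set, shadowing on that set, and Blanchard's entropy pairs \cite{B}. Applying it to manifolds then requires the density of s-limit shadowing \cite{MO}, the implication from s-limit shadowing to limit shadowing \cite{BGO}, and Yano's theorem that entropy is positive on an open dense set \cite{Y}. For closed smooth manifolds, Kawaguchi later proved that DC1 is even generic \cite{Ka2}, by combining three genericity theorems with an analysis of inverse limits of subshifts of finite type.

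We neither use nor reprove the criterion or the genericity theorem. To obtain density we need only one suitable map near a given map, and we are free to prescribe its dynamics on a Cantor set. Let $\Sigma=\{0,1\}^{\mathbb{N}}$, where $\mathbb{N}=\{1,2,\dots\}$, have the product topology, and let $\sigma:\Sigma\to\Sigma$ be the shift, $\sigma(u)_l=u_{l+1}$. By a {\em shift cycle} of $g\in C(X)$ we mean a family of continuous injections $e_j:\Sigma\to X$, indexed by $j\in\mathbb{Z}/k\mathbb{Z}$ for some $k\ge1$, such that
\[
g\circ e_j=e_{j+1}\circ\sigma\quad\text{for all $j$.}
\]

\begin{thm}\label{cycle}
For $M$ as in Theorem \ref{main}, the maps having a shift cycle form a dense subset of $C(M)$.
\end{thm}

A map with a shift cycle has DC1 (Lemma \ref{dc}), so Theorem \ref{main} follows from Theorem \ref{cycle}.

The ingredients are classical. Yano \cite{Y} creates horseshoes by closing an orbit and perturbing along it. Density of Li--Yorke chaos was proved by Kloeden for the interval \cite{Kl} and by Siegberg for compact acyclic polyhedra \cite{Si}. The technique closest to our Section 4 is that of Krupski, Omiljanowski and Ungeheuer \cite[Section 6]{KOU}, who produce periodic points by redefining a map on small sets along a chain and applying an extension theorem. That the full shift has DC1 is well known, and the use of rapidly growing blocks for this purpose goes back to \cite{SS}. The contribution of this note is to show that these ideas alone give Theorem \ref{main} in full.

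There are three further sections. Section 2 records the topological facts we need, Section 3 shows that a shift cycle yields DC1, and Section 4 constructs the perturbation.

\section{Preliminaries}

Here and in Section 4, $M$ is a compact topological manifold of dimension $m\ge1$, possibly with boundary.

\subsection{{\it Cells}}

A {\em cell} is a subset $B\subset M$ homeomorphic to $[0,1]^m$. We write $\operatorname{int}B$ for its interior in the topological space $M$; this set may contain boundary points of the manifold. Taking small boxes in charts, we see that every point of $M$ lies in the interior of cells of arbitrarily small diameter. Hence every non-empty open subset of $M$ contains a cell. In particular it is infinite, and it contains a homeomorphic copy of $\Sigma$, because $[0,1]$ contains the Cantor set.

\subsection{{\it Extension of maps}}

The Tietze extension theorem states that a continuous function from a closed subset $A$ of a metric space $Z$ to $[0,1]$ extends to a continuous function $Z\to[0,1]$. Applied to each coordinate, it shows that every continuous map from $A$ to a cell $B$ extends to a continuous map $Z\to B$.

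\section{Shift cycles and a lemma}

For a map with a shift cycle, the uncountable set required by DC1 can be written down explicitly.

\begin{lem}\label{dc}
If $g\in C(X)$ has a shift cycle $(e_j)_{j\in\mathbb{Z}/k\mathbb{Z}}$, then $g$ has DC1.
\end{lem}

\begin{proof}
List the rational numbers as $q_1,q_2,\dots$. For $t\in\mathbb{R}$, define $u(t)\in\Sigma$ by
\[
u(t)_l=\begin{cases}1&\text{if $q_n<t$,}\\0&\text{if $q_n\ge t$,}\end{cases}
\qquad\text{for $n!\le l<(n+1)!$ and $n\ge1$.}
\]
Put $x_t=e_0(u(t))$. Then $g^i(x_t)=e_i(\sigma^i(u(t)))$ for all $i\ge0$, where the index of $e_i$ is read modulo $k$.

For each $j$, the compact sets $e_j(\{u:u_1=0\})$ and $e_j(\{u:u_1=1\})$ are disjoint. Fix $\delta_0>0$ smaller than the distance between them for every $j$. Given $\delta>0$, uniform continuity provides $L\ge1$ such that $d(e_j(u),e_j(v))<\delta$ for every $j$ whenever $u$ and $v$ agree in their first $L$ symbols.

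Let $s<t$, and let $I_n$ be the set of integers $i$ with $n!\le i<(n+1)!-L$. For $i\in I_n$, the positions $i+1,\dots,i+L$ lie in the block $[n!,(n+1)!)$. On this block, $u(s)$ and $u(t)$ agree everywhere if $q_n\notin[s,t)$, and differ everywhere if $q_n\in[s,t)$. Hence, for all $i\in I_n$,
\begin{align*}
d(g^i(x_s),g^i(x_t))&<\delta&&\text{if $q_n\notin[s,t)$,}\\
d(g^i(x_s),g^i(x_t))&>\delta_0&&\text{if $q_n\in[s,t)$.}
\end{align*}
Each case occurs for infinitely many $n$, and $|I_n|/(n+1)!\to1$. Taking $N=(n+1)!$ in the definition of $\overline{D}$ gives \eqref{near} and \eqref{far}. Thus $(x_s,x_t)$ is a DC1-pair. In particular $x_s\ne x_t$, so $\{x_t:t\in\mathbb{R}\}$ is the required uncountable set.
\end{proof}

\section{Proof of Theorem \ref{cycle}}

We follow an orbit through small cells until a cell repeats, and place one copy of $\Sigma$ at each step.

\begin{proof}[Proof of Theorem \ref{cycle}]
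Let $f\in C(M)$ and $\epsilon>0$. Cover $M$ by the interiors of finitely many cells of diameter less than $\epsilon$. Fix $x\in M$, and for each $i\ge0$ choose one of these cells, $B_i$, with $f^i(x)\in\operatorname{int}B_i$. Some cell is chosen twice. After discarding an initial part of the orbit, we may therefore assume that $B_k=B_0$ for some $k\ge1$. We keep only $B_0,\dots,B_{k-1}$, and read subscripts modulo $k$ from now on.

For $0\le j<k$, the open set
\[
W_j=\operatorname{int}B_j\cap f^{-1}(\operatorname{int}B_{j+1})
\]
contains $f^j(x)$, and so is infinite. Pick $k$ distinct points, one in each $W_j$, and surround them by open balls $U_j$ whose closures are pairwise disjoint and satisfy $\overline{U_j}\subset W_j$. By Section 2.1, there are embeddings $e_j:\Sigma\to U_j$.

The subsets $e_j(\Sigma)$ and $\overline{U_j}\setminus U_j$ of $\overline{U_j}$ are closed and disjoint. Define a continuous map on their union by
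\[
g_j=\begin{cases}
e_{j+1}\circ\sigma\circ e_j^{-1}&\text{on $e_j(\Sigma)$,}\\
f&\text{on $\overline{U_j}\setminus U_j$.}
\end{cases}
\]
Its values lie in $B_{j+1}$, because $e_{j+1}(\Sigma)\subset W_{j+1}\subset B_{j+1}$ and $f(W_j)\subset B_{j+1}$. By Section 2.2, it extends to a continuous map $g_j:\overline{U_j}\to B_{j+1}$.

Let $g=g_j$ on each $\overline{U_j}$, and let $g=f$ on $M\setminus\bigcup_jU_j$. These finitely many closed sets cover $M$ and the definitions agree on their overlaps, so $g\in C(M)$. Wherever $f$ and $g$ differ, their values lie in a common cell $B_{j+1}$, so $d_{C^0}(f,g)<\epsilon$. Finally, $g\circ e_j=e_{j+1}\circ\sigma$ for all $j$, so $(e_j)$ is a shift cycle of $g$.
\end{proof}

By Lemma \ref{dc}, this map $g$ has DC1, which proves Theorem \ref{main}.

\end{document}
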